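\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bsec}{\overline{\sec}_u}

\title{The cross-difference as a contrast function:\\ a short proof of the Wong--Yang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wong and Yang proved that the Kim--McCann metric of a transport cost encodes the information geometry of the $c$-divergence on the graph of an optimal transport map: its metric, its dual connections and their curvatures. Their proof computes both geometries in coordinates and compares the results. We give a proof in which neither geometry has to be computed. The Kim--McCann metric and its Levi-Civita connection arise by applying Eguchi's construction to the cross-difference. Up to terms that this construction ignores, the cross-difference is a sum of two copies of the $c$-divergence. Hence, along the graph, the Levi-Civita connection is the direct sum of the primal and dual connections, and its curvature is the direct sum of their curvatures. The interpretation of the Ma--Trudinger--Wang tensor and the theorem on constant cross curvature follow in a few lines.
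\end{abstract}

\section{Introduction}

Let $M$ and $M'$ be smooth $n$-dimensional manifolds and let $c: M\times M'\to\mathbb{R}$ be a smooth cost. The Monge--Kantorovich problem asks for a coupling $\gamma$ of two given probability measures that minimizes $\int c\,d\gamma$. In the regular case, the minimizer lives on the graph $G\subset M\times M'$ of a diffeomorphism $f$. Two geometries are attached to this situation.

The first depends only on the cost. For $z=(p,q)$ and $w=(p',q')$ in $M\times M'$, the \emph{cross-difference}
\begin{equation}\label{eq:delta}
\delta(z,w)=c(p,q')+c(p',q)-c(p,q)-c(p',q')
\end{equation}
is the change in cost when $p$ and $p'$ exchange their destinations. Its second-order part is the pseudo-Riemannian metric $h$ of Kim and McCann \cite{KM10,M14}. The curvature of $h$ contains the Ma--Trudinger--Wang (MTW) tensor \cite{MTW05}, which governs the regularity of optimal maps.

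The second geometry lives on $G$. The Kantorovich potentials of $f$ define the \emph{$c$-divergence} $\D$ of Pal and Wong \cite{PW18,W18}. By a construction of Eguchi \cite{E83,E92}, $\D$ gives a Riemannian metric $g$ and a dual pair of connections $\nabla,\nabla^*$. Wong and Yang \cite{WY} showed that the first geometry determines the second. The purpose of this paper is to simplify their proof.

\subsection{Summary of main results}

Let $\bn$ be the Levi-Civita connection of $h$, and let $\bR,R,R^*$ be the curvature tensors of $\bn,\nabla,\nabla^*$. The vertical and horizontal projections of $M\times f(M)$ onto $G$ are
\[
\pi_0(p,q)=(p,f(p)),\qquad \pi_1(p,q)=(f^{-1}(q),q).
\]
Under the hypotheses of \cite{WY}, recalled in Section~\ref{sec:prelim}, we prove the following.

\begin{theorem}[Wong--Yang]\label{thm:main}
The restriction of $h$ to $G$ is $g$. For vector fields $X,Y,Z$ on $G$,
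\begin{align*}
(\pi_0)_*\bn_XY&=\nabla_XY, & (\pi_0)_*\bR(X,Y)Z&=R(X,Y)Z,\\
(\pi_1)_*\bn_XY&=\nabla^*_XY, & (\pi_1)_*\bR(X,Y)Z&=R^*(X,Y)Z.
\end{align*}
On vectors tangent to $G$, the unnormalized sectional curvature of $\bR$ is the average of those of $R$ and $R^*$. Moreover, $R$ and $R^*$ are given by the mixed components of $\bR$, as in \eqref{eq:RK} below.
\end{theorem}

This is \cite[Theorem 1]{WY}, whose precise form consists of Theorems 2--4 and Lemma 6 of that paper. All of these statements are contained in Theorems~\ref{thm:connection} and~\ref{thm:curvature} below.

The proof rests on two observations. First, $\delta$ is symmetric, so Eguchi's construction applied to $\delta/2$ gives $h$ together with its Levi-Civita connection. Second, $(\pi_0,\pi_1)$ identifies $M\times f(M)$ with $G\times G$, and there $\delta$ is a sum of two copies of $\D$ plus functions of one argument. Differentiating this identity gives $\bn=\nabla\oplus\nabla^*$ along $G$. Applying that formula twice gives $\bR=R\oplus R^*$.

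The argument of \cite{WY} passes through the Christoffel symbols of three connections, the Jacobian of $f$, the derivatives of the inverse of the mixed Hessian of $c$, and the fourth-order coordinate formulas for three curvature tensors, partly imported from \cite[Lemma 4.1]{KM10}. We need none of these. Our only outside inputs are textbook facts \cite[Chapters 3 and 4]{ON83}:
\begin{itemize}
\item the Levi-Civita connection is the unique torsion-free metric connection;
\item its curvature tensor is skew in each pair of arguments, is symmetric under exchange of the pairs, and satisfies the first Bianchi identity;
\item a covariant derivative in a direction tangent to a submanifold depends only on the values of the field on that submanifold.
\end{itemize}
Section~\ref{sec:prelim} sets up the two geometries and Section~\ref{sec:main} proves the theorem. Sections~\ref{sec:geodesics} and~\ref{sec:constant} recover its two main applications in \cite{WY}.

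Several ingredients come from earlier work. Lemma~\ref{lem:eguchi} and the calculus behind it are Eguchi's \cite{E83,E92}. The closest precursor of our argument is in \cite{WY} itself: Lemma 1 there writes $h$ as a mixed derivative of $\delta$, and Proposition 1 shows that $\delta$ is the symmetrization of $\D$ for two points of $G$. Wong and Yang offer this as the intuition for their theorem. We turn it into a proof by using the identity off $G$ as well, and by reading $\bn$ from $\delta$. L\'eger and Vialard \cite{LV22} note that subtracting the potentials leaves $\delta$ unchanged, and study the submanifold geometry of $G$ in coordinates. That the splitting $TM\oplus TM'$ is parallel is the known para-K\"ahler property of $h$; see \cite{LV22} and the survey \cite{KZ22}. Kayo \cite{K23} encodes an abstract dualistic structure in a split bundle carrying two dual connections. A coordinate-free calculus of lifted vector fields on a Cartesian square is developed in \cite{CMPSZ26}. What is new here is the proof, not the theorem.

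\section{Two geometries from one construction}\label{sec:prelim}

\subsection{Contrast functions}

Let $P$ be a manifold, let $F$ be a smooth function on $P\times P$, and let $X,Y,Z$ be vector fields on $P$. We write $F(XY|Z)$ for the function on $P\times P$ obtained by applying the operator $XY$ in the first argument of $F$ and $Z$ in the second, and similarly for other strings of vector fields. Angle brackets denote restriction to the diagonal, so $F\langle XY|Z\rangle$ is a function on $P$.

\begin{lemma}[Eguchi]\label{lem:eguchi}
Suppose that $b(X,Y)=-F\langle X|Y\rangle$ is symmetric and non-degenerate. Then
\begin{equation}\label{eq:eguchi}
b(\nabla_XY,Z)=-F\langle XY|Z\rangle,\qquad b(Z,\nabla^*_XY)=-F\langle Z|XY\rangle
\end{equation}
define torsion-free connections that are dual with respect to $b$. If $F$ is symmetric, both are the Levi-Civita connection of $b$.
\end{lemma}

\begin{proof}
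The right-hand sides are $C^\infty(P)$-linear in $X$ and $Z$ and obey the Leibniz rule in $Y$, so they define connections. These are torsion-free because $XY-YX=[X,Y]$. The chain rule
\[
X\big(F\langle Y|Z\rangle\big)=F\langle XY|Z\rangle+F\langle Y|XZ\rangle
\]
is the duality relation $Xb(Y,Z)=b(\nabla_XY,Z)+b(Y,\nabla^*_XZ)$. If $F$ is symmetric, then $\nabla=\nabla^*$, and duality says that this connection is metric.
\end{proof}

\subsection{The $c$-divergence}

We assume that $c$ is \emph{non-degenerate}: in local coordinates $\xi$ on $M$ and $\eta$ on $M'$, the matrix $c_{i:\bar j}=\partial^2c/\partial\xi^i\partial\eta^{\bar j}$ is invertible. Let $\varphi$ be a smooth $c$-concave function with $c$-transform $\psi$, and suppose that its $c$-gradient $f$ is a diffeomorphism of $M$ onto an open subset of $M'$. Thus $\varphi(p)+\psi(q)\le c(p,q)$, with equality when $q=f(p)$. In particular, $\psi$ is smooth on $f(M)$. For $x=(p,q)$ and $x'=(p',q')$ in the graph $G$ of $f$, the $c$-divergence is
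\begin{equation}\label{eq:D}
\D[x:x']=c(p,q')-\varphi(p)-\psi(q').
\end{equation}

Put $g(X,Y)=-\D\langle X|Y\rangle$. Since $\D\ge0$ vanishes on the diagonal, $\D\langle X|\,\rangle=0$. Differentiating this along $Y$ gives $g(X,Y)=\D\langle YX|\,\rangle$. So $g$ is a Hessian at a minimum, hence symmetric and positive semidefinite. It is non-degenerate because $(c_{i:\bar j})$ and $df$ are invertible. By definition, the \emph{dualistic structure} $(g,\nabla,\nabla^*)$ of $G$ is the one given by \eqref{eq:eguchi} with $P=G$ and $F=\D$.

\subsection{The pseudo-Riemannian framework}

The Kim--McCann metric on $M\times M'$ is
\[
h(V,W)=-\tfrac12c_{i:\bar j}\big(V^iW^{\bar j}+W^iV^{\bar j}\big)=-\tfrac12\delta\langle V|W\rangle,
\]
where the second equality is immediate from \eqref{eq:delta}.\footnote{This is the normalization of the matrix definition of $h$ in \cite{WY}, which is the one used in the theorems there. The factor $\frac12$ is omitted in the statement of \cite[Lemma 1]{WY}.} Since $\delta(z,w)=\delta(w,z)$, Lemma~\ref{lem:eguchi} with $P=M\times M'$ and $F=\delta/2$ gives its Levi-Civita connection:
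\begin{equation}\label{eq:LC}
h(\bn_UV,W)=-\tfrac12\delta\langle UV|W\rangle .
\end{equation}

For curvature we use the convention $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. The unnormalized sectional curvatures are
\[
\sec_u(X,Y)=g(R(X,Y)Y,X),\qquad \bsec(U,V)=h(\bR(U,V)V,U),
\]
and $\sec_u^*$ is defined from $R^*$ in the same way as $\sec_u$.

\section{Comparing the two geometries}\label{sec:main}

\subsection{Preliminaries}

The map $(\pi_0,\pi_1):M\times f(M)\to G\times G$ is a diffeomorphism that respects the product structures. We use it to identify the two spaces. Then $G$ is the diagonal, and $\pi_0,\pi_1$ are the projections onto the factors.

Vector fields $X,X'$ on $G$ define a vector field $(X,X')$ on $G\times G$, with value $(X(x),X'(y))$ at $(x,y)$. Such fields span every tangent space, and their Lie brackets are computed componentwise. A vector field $X$ on the submanifold $G$ is the restriction of $(X,X)$. Its \emph{horizontal} part, in $TM$, is $X_0=(X,0)$, and its \emph{vertical} part, in $TM'$, is $X_1=(0,X)$.

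Substitute \eqref{eq:D} into \eqref{eq:delta}. The potentials cancel, and for $z=(x,y)$ and $w=(x',y')$ in $G\times G$ we obtain
\begin{equation}\label{eq:key}
\delta(z,w)=\D[x:y']+\D[x':y]-\D[x:y]-\D[x':y'].
\end{equation}

\subsection{Metrics and connections}

\begin{theorem}\label{thm:connection}
Let $X,X',Y,Y',Z,Z'$ be vector fields on $G$. At every point of $G$,
\begin{align}
2h\big((Y,Y'),(Z,Z')\big)&=g(Y,Z')+g(Z,Y'),\label{eq:h}\\
\bn_{(X,X')}(Y,Y')&=(\nabla_XY,\nabla^*_{X'}Y').\label{eq:split}
\end{align}
In particular, $h|_{TG}=g$, $(\pi_0)_*\bn_XY=\nabla_XY$ and $(\pi_1)_*\bn_XY=\nabla^*_XY$.
\end{theorem}

\begin{proof}
Let $U=(X,X')$, $V=(Y,Y')$ and $W=(Z,Z')$. Apply $V$, or $UV$, to \eqref{eq:key} in the variable $z$, apply $W$ in the variable $w$, and set $w=z$. The last two terms of \eqref{eq:key} disappear, since each depends on only one of $z$ and $w$. By the definition of $h$ and by \eqref{eq:LC}, on all of $G\times G$ we have
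\begin{align}
2h(V,W)&=-\D(Y|Z')-\D(Z|Y'),\label{eq:hglobal}\\
2h(\bn_UV,W)&=-\D(XY|Z')-\D(Z|X'Y').\label{eq:nglobal}
\end{align}
On the diagonal, \eqref{eq:hglobal} is \eqref{eq:h}, while \eqref{eq:nglobal} reads
\[
2h(\bn_UV,W)=g(\nabla_XY,Z')+g(Z,\nabla^*_{X'}Y')=2h\big((\nabla_XY,\nabla^*_{X'}Y'),W\big).
\]
As $h$ is non-degenerate, \eqref{eq:split} follows. For the last assertion, take $X'=X$, $Y'=Y$ and $Z'=Z$.
\end{proof}

\subsection{Curvature tensors}

For $X,Y,Z,W$ tangent to $G$, denote the mixed components of $\bR$ by
\[
K(X,Y,Z,W)=h\big(\bR(X_0,Y_1)Z_1,W_0\big).
\]

\begin{theorem}\label{thm:curvature}
For vectors tangent to $G$ at a common point, the following hold.
\begin{enumerate}
\item[(i)] $\bR(X,Y)(Z,Z')=\big(R(X,Y)Z,\;R^*(X,Y)Z'\big)$.
\item[(ii)] $\bsec(X,Y)=\frac12\big(\sec_u(X,Y)+\sec^*_u(X,Y)\big)$. In particular, if $\nabla$ and $\nabla^*$ have constant sectional curvature $\lambda$, then $\bsec(X,Y)=\lambda\big(h(X,X)h(Y,Y)-h(X,Y)^2\big)$.
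\item[(iii)] $\bR(X_0,Y_0)=\bR(X_1,Y_1)=0$, and
\begin{equation}\label{eq:RK}
\begin{split}
g(R(X,Y)Z,W)&=2K(Y,X,W,Z)-2K(X,Y,W,Z),\\
g(R^*(X,Y)Z,W)&=2K(X,Y,Z,W)-2K(Y,X,Z,W).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Extend the vectors to fields on $G$. By \eqref{eq:split}, the fields $\bn_{(Y,Y)}(Z,Z')$ and $(\nabla_YZ,\nabla_Y^*Z')$ agree on $G$. Since $(X,X)$ is tangent to $G$, we may apply \eqref{eq:split} again to get
\[
\bn_{(X,X)}\bn_{(Y,Y)}(Z,Z')=(\nabla_X\nabla_YZ,\;\nabla^*_X\nabla^*_YZ')\quad\text{on }G.
\]
Subtract the same identity with $X$ and $Y$ exchanged, and subtract \eqref{eq:split} for the direction $([X,Y],[X,Y])$.

(ii) Take $Z=Z'=Y$ in (i), and pair with $(X,X)$ using \eqref{eq:h}.

(iii) The right-hand sides of \eqref{eq:hglobal} and \eqref{eq:nglobal} vanish when $Y'=Z'=0$. The first fact says that the horizontal bundle is null; having rank $n$, it is its own orthogonal complement. The second then says that $\bn$ preserves this bundle. Hence $h(\bR(U,V)X_0,Y_0)=0$ for all $U,V$, and pair symmetry gives $\bR(X_0,Y_0)=0$. The vertical case is the same. Consequently
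\[
\bR(X,Y)=\bR(X_0,Y_1)-\bR(Y_0,X_1).
\]
Insert this into the following identities, which hold by (i) and \eqref{eq:h}:
\begin{align*}
g(R(X,Y)Z,W)&=2h(\bR(X,Y)Z_0,W_1)=-2h(\bR(X,Y)W_1,Z_0),\\
g(R^*(X,Y)Z,W)&=2h(\bR(X,Y)Z_1,W_0).\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Evaluated on primal and dual coordinate fields respectively, the two formulas \eqref{eq:RK} are those of \cite[Lemma 6]{WY}. The Jacobian factors there appear because the vertical part of the primal coordinate field $\partial/\partial\xi^j$ of $G$ is $(\partial f^{\bar k}/\partial\xi^j)\,\partial/\partial\eta^{\bar k}$, and similarly with $f^{-1}$ in the dual case.

\begin{remark}
The proof is local, so $c$ need only be smooth and non-degenerate near $G$. It therefore applies to an arbitrary divergence on $M$, by taking $c$ to be that divergence, $f$ the identity and $\varphi=\psi=0$.
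\end{remark}

\subsection{Divergence between geodesics}\label{sec:geodesics}

Along $G$, the MTW tensor is $\mathfrak S(X_0,Y_1)=2\,\bsec(X_0,Y_1)$. Its information-geometric interpretation \cite[Theorem 5 and Corollary 1]{WY}, a relative of \cite[Lemma 4.5]{KM10}, also needs no coordinates.

\begin{corollary}
Let $\gamma$ be a $\nabla$-geodesic and $\sigma$ a $\nabla^*$-geodesic in $G$, both starting at $x$, with initial velocities $X$ and $Y$. Then
\[
\left.\frac{\partial^4}{\partial s^2\partial t^2}\D[\gamma(s):\sigma(t)]\right|_{s=t=0}=-2\,\bsec(X_0,Y_1)=-\mathfrak S(X_0,Y_1).
\]
\end{corollary}

\begin{proof}
Near $x$, extend $\dot\gamma$ and $\dot\sigma$ to vector fields $X$ and $Y$, using the zero field for a constant geodesic. The left-hand side is $\D(XX|YY)$ at $(x,x)$. Put $U=X_0$ and $V=Y_1$, so that $[U,V]=0$. By \eqref{eq:hglobal} and \eqref{eq:nglobal}, we have $\D(X|Y)=-2h(U,V)$ and $\bn_UV=\bn_VU=0$ identically. Therefore
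\[
\D(XX|YY)=-2\,V\big(h(\bn_UU,V)\big)=-2h\big(\bR(V,U)U,V\big)-2h(\bn_UU,\bn_VV).
\]
At $(x,x)$ the last term vanishes, since $\bn_UU=(\nabla_XX,0)=0$ there by \eqref{eq:split}.
\end{proof}

\section{Costs with constant cross curvature}\label{sec:constant}

Following \cite{WY}, we say that $c$ has \emph{constant cross curvature} $\lambda$ if $\bsec(U,V)=-\lambda\,h(U,V)^2$ whenever $U$ is horizontal and $V$ is vertical. We recover \cite[Theorem 6]{WY}.

\begin{corollary}
If $c$ has constant cross curvature $-4\alpha$, then on every graph $G$ as above,
\[
R(X,Y)Z=R^*(X,Y)Z=-\alpha\big(g(Y,Z)X-g(X,Z)Y\big).
\]
Hence $\nabla$ and $\nabla^*$ have constant sectional curvature $-\alpha$, and so does $\bR$ on planes tangent to $G$.
\end{corollary}

\begin{proof}
By \eqref{eq:h}, the hypothesis gives $K(X,Y,Y,X)=\alpha\,g(X,Y)^2$. The first Bianchi identity and Theorem~\ref{thm:curvature}(iii) give
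\[
\bR(X_0,Y_1)Z_1=\bR(X_0,Z_1)Y_1,\qquad \bR(X_0,Y_1)W_0=\bR(W_0,Y_1)X_0 .
\]
So $K(X,Y,Z,W)$ is symmetric in $(Y,Z)$ and in $(X,W)$. Polarization yields
\[
2K(X,Y,Z,W)=\alpha\big(g(X,Y)g(Z,W)+g(X,Z)g(Y,W)\big).
\]
Substitute this into \eqref{eq:RK}. The last assertion follows from Theorem~\ref{thm:curvature}(ii).
\end{proof}

\section{Conclusion}

The Kim--McCann geometry and the dualistic structure come from the same construction, applied to $\delta/2$ and to $\D$. The identity \eqref{eq:key} relates these two functions, and the Wong--Yang theorem follows by differentiating it. The argument also gives the covariant derivative \eqref{eq:split} in directions transverse to $G$, and the action of $\bR(X,Y)$ on vectors transverse to $G$.

\begin{thebibliography}{99}

\bibitem{CMPSZ26} F.~M. Ciaglia, G.~Marmo, M.~Pacelli, L.~Schiavone and A.~Zampini. Potential functions in information geometry via bi-forms. arXiv:2606.17990, 2026.

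\bibitem{E83} S.~Eguchi. Second order efficiency of minimum contrast estimators in a curved exponential family. \emph{Ann. Statist.} 11:793--803, 1983.

\bibitem{E92} S.~Eguchi. Geometry of minimum contrast. \emph{Hiroshima Math. J.} 22:631--647, 1992.

\bibitem{K23} K.~Kayo. Statistical manifold with degenerate metric. arXiv:2310.18599, 2023.

\bibitem{KZ22} G.~Khan and J.~Zhang. When optimal transport meets information geometry. arXiv:2206.14791, 2022.

\bibitem{KM10} Y.-H. Kim and R.~J. McCann. Continuity, curvature, and the general covariance of optimal transportation. \emph{J. Eur. Math. Soc.} 12:1009--1040, 2010.

\bibitem{LV22} F.~L\'eger and F.-X. Vialard. A geometric Laplace method. arXiv:2212.04376, 2022.

\bibitem{MTW05} X.-N. Ma, N.~S. Trudinger and X.-J. Wang. Regularity of potential functions of the optimal transportation problem. \emph{Arch. Ration. Mech. Anal.} 177:151--183, 2005.

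\bibitem{M14} R.~J. McCann. A glimpse into the differential topology and geometry of optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34:1605--1621, 2014.

\bibitem{ON83} B.~O'Neill. \emph{Semi-Riemannian Geometry with Applications to Relativity}. Academic Press, 1983.

\bibitem{PW18} S.~Pal and T.-K.~L. Wong. Exponentially concave functions and a new information geometry. \emph{Ann. Probab.} 46:1070--1113, 2018.

\bibitem{W18} T.-K.~L. Wong. Logarithmic divergences from optimal transport and R\'enyi geometry. \emph{Inf. Geom.} 1:39--78, 2018.

\bibitem{WY} T.-K.~L. Wong and J.~Yang. Pseudo-Riemannian geometry embeds information geometry in optimal transport. arXiv:1906.00030, 2019.

\end{thebibliography}

\end{document}
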